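# Hilbert series of Ext without vanishing, and Laurent identities of all levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avramov, Buchweitz and Sally computed the alternating sum of the Hilbert series of $\operatorname{Ext}^i_R(M,N)$ when these modules vanish for $i\gg0$. We prove an error estimate for the partial sums that needs no hypothesis. It yields their formula, as an identity of Laurent series at infinity, whenever the high Ext modules have dimension at most one over $R$ or over a deformation of $R$. The formula can fail in dimension two. We also extend their three identities for Laurent coefficients at $t=1$ to all levels. For complete intersections we obtain the optimal range of levels, and for domains regular in a given codimension we give a necessary and sufficient condition.

## 1. Introduction

Let $K$ be any field and $Q=K[x_1,\dots,x_e]$, with $\deg x_i=d_i>0$. Let $R\ne0$ be a graded quotient of $Q$, of dimension $d$, and put $\mathfrak m=R_+$ and $X=\operatorname{Spec}R$. The codimension of a prime $\mathfrak p$ is $d-\dim R/\mathfrak p$.

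Throughout, $M$ and $N$ are nonzero finite graded $R$-modules, and $H_M(t)$ is the Hilbert series, regarded as a rational function. Put
$$
\phi(t)=\frac{H_M(t^{-1})H_N(t)}{H_R(t^{-1})},\qquad
\rho_n(t)=\phi(t)-\sum_{i=0}^n(-1)^iH_{\operatorname{Ext}^i_R(M,N)}(t).
$$
We write $[\ ]_\infty$ for expansion in $\mathbb Q((t^{-1}))$. The degree of a rational function is the largest exponent in this expansion.

At $t=1$, write
$$
H_L=\sum_{j\ge0}f^j(L)(1-t)^{j-d},\qquad \phi=\sum_{j\ge0}\phi^j(1-t)^{j-d}.
$$
The *Laurent identity of level $j$* is
$$
\sum_{i=0}^j(-1)^if^j\big(\operatorname{Ext}^i_R(M,N)\big)=\phi^j. \tag{$*_j$}
$$

### Previous results

The following are proved in [ABS]. We use the numbering of the arXiv version.

* **Theorem 1.** If $\operatorname{Ext}^i_R(M,N)=0$ for $i\gg0$, then $\rho_n=0$ for $n\gg0$.
* **Proposition 2.** If $N$ has finite length, then $\sum_i(-1)^i[H_{\operatorname{Ext}^i_R(M,N)}]_\infty=[\phi]_\infty$.
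* **Theorem 8.** Identity $(*_0)$ holds if $R$ has a unique prime of codimension $0$ and is regular there. Identity $(*_1)$ holds over domains regular in codimension $1$, extending a formula of Benson and Crawley-Boevey [BCB]. Identity $(*_2)$ holds over factorial domains regular in codimension $2$.
* **Corollary 9.** The identities of level at most $2$ hold over complete intersections regular in codimension $3$.

The strongest later extension I know is due to Jorgensen, Şega and Thompson [JST, Theorem 2(1)]. Suppose $R$ is a complete intersection and $\operatorname{Ext}^i_R(M,N)$ has finite length for $i\gg0$. They show that, for $n\gg0$, the order of the pole of $\rho_n$ at $1$ is at most the complexity of $(M,N)$. They also prove the identity of level $d-\min\{\dim M,\dim N\}$ over Gorenstein rings, under regularity and rank hypotheses.

### New results at infinity

Let $a_j(L)$ be the largest degree in which $H^j_{\mathfrak m}(L)$ is nonzero, or $-\infty$ if there is none. Put $\operatorname{reg}L=\max_j(a_j(L)+j)$, and let $\operatorname{indeg}L$ be the least degree in which $L$ is nonzero.

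**Theorem A.** *For all $R,M,N$ and all $n\ge0$,*
$$
\deg\rho_n\le\max\Big\{\operatorname{reg}N-\operatorname{indeg}M-n-1,\ \max_{i\le n,\ i+j\ge n+2}a_j\big(\operatorname{Ext}^i_R(M,N)\big)\Big\}.
$$

**Theorem B.** *Let $R=S/(r_1,\dots,r_c)$, with $c\ge0$, where $S$ is a finitely generated positively graded $K$-algebra and $r_1,\dots,r_c$ is a homogeneous regular sequence. Suppose that*
$$
\dim\operatorname{Ext}^i_S(M,N)\le1\quad\text{for } i\gg0 .
$$
*Then $\deg\rho_n\le c_0-n/2$ for some constant $c_0$. Consequently*
$$
\sum_{i\ge0}(-1)^i\big[H_{\operatorname{Ext}^i_R(M,N)}(t)\big]_\infty=\left[\frac{H_M(t^{-1})H_N(t)}{H_R(t^{-1})}\right]_\infty . \tag{1}
$$

The case $c=0$ already contains both Theorem 1 and Proposition 2 of [ABS]. If the singular locus of $\operatorname{Spec}S$ has dimension at most one, then (1) holds for **all** pairs of $R$-modules. This includes every graded complete intersection. Example 2.1 shows that "$\le1$" cannot be replaced by "$\le2$".

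### New results at $t=1$

Fix an integer $s$ with $1\le s\le d$. We write $A_*$ for Chow groups. Cohomology of schemes is étale cohomology with $\mathbb Q_\ell$ coefficients, where $\ell\ne\operatorname{char}K$.

**Theorem C.** *Let $Z\subset X$ be defined by a homogeneous ideal, with $\dim Z\le d-s$, and put $U=X\setminus Z$. Suppose that $M_{\mathfrak p}$ has finite projective dimension and $N_{\mathfrak p}$ has finite injective dimension for all $\mathfrak p\in U$. Let $m\ge1$, and assume one of the following.*

*(a) $U$ is irreducible, its local rings are complete intersections, and $A_{d-i}(X)_{\mathbb Q}=0$ for $0<i<m$.*

*(b) $U_{\bar K}$ is connected, and $H^{2i}(U_{\bar K})=0$ for $0<i<m$.*

*Then $(*_j)$ holds for all $j<\min\{s,2m\}$.*

When $U$ is regular, the conditions on $M$ and $N$ are automatic. Part (a) with $(s,m)=(1,1),(2,1),(3,2)$ gives the three parts of [ABS, Theorem 8]. (If $s>d$ in one of those statements, then $R$ is a polynomial ring.) The choice $(s,m)=(4,2)$ gives $(*_3)$ over normal domains that have torsion class group and are regular in codimension $3$.

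Rings of polynomial invariants of finite groups, modular or not, satisfy the Chow group condition for every $m$, because $A_*(\mathbb A^d)_{\mathbb Q}\to A_*(X)_{\mathbb Q}$ is onto. Hence such a ring satisfies $(*_j)$ whenever it is regular in codimension $j<d$.

**Theorem D.** *Suppose that $X\subset\mathbb A^e$ is defined set-theoretically by $e-d+\delta$ equations. Suppose that $M$ has finite projective dimension and $N$ has finite injective dimension at every homogeneous prime of codimension $<s$. Then $(*_j)$ holds for all $j<2\lfloor(s-\delta)/2\rfloor$.*

*In particular, over a graded complete intersection that is regular in codimension $s-1$, identity $(*_j)$ holds for all $M,N$ and all $j<2\lfloor s/2\rfloor$. This range is optimal for every $s$.*

For example, take a complete intersection with an isolated singularity and $n\ge d$. Then $\rho_n$ has at most a simple pole at $1$, and no pole if $d$ is even. The bound of [JST] in this situation is the complexity, which can be as large as the codimension of $R$.

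**Theorem E.** *Let $R$ be a domain that is regular in codimension $s-1$. The following are equivalent.*

*(i) Identity $(*_j)$ holds for all $M,N$ and all $j<s$.*

*(ii) Bézout's formula*
$$
f^0(R)\sum_i(-1)^if^{a+b}\big(\operatorname{Tor}^R_i(R/\mathfrak p,R/\mathfrak q)\big)=f^a(R/\mathfrak p)\,f^b(R/\mathfrak q)
$$
*holds for all homogeneous primes $\mathfrak p,\mathfrak q$ whose codimensions $a,b$ satisfy $a+b<s$.*

Section 6 applies Theorems B and D to the even and odd Hilbert polynomials of Ext.

## 2. The expansion at infinity

### Proof of Theorem A

We use Herzog's generalized local cohomology. The two spectral sequences below, and estimate (3) for standard gradings, appear in work of Chardin and Divaani-Aazar [CD].

For a finite graded module $L$, the Grothendieck–Serre formula reads
$$
[H_L]_\infty=\sum_{j,\nu}(-1)^j\dim_KH^j_{\mathfrak m}(L)_\nu\,t^\nu. \tag{2}
$$
Indeed, both sides are additive on finite graded $Q$-modules, and they agree on shifts of $Q$.

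Let $F$ be the minimal graded free resolution of $M$ over $R$, with $F_i=\bigoplus_bR(-b)^{\beta_{ib}}$. Then $\beta_{ib}=0$ for $b<\operatorname{indeg}M+i$. Put $C=\operatorname{Hom}_R(F,N)$. For a complex $G$, let $\mathbf H^k(G)$ be the $k$th cohomology of its tensor product with the Čech complex on $x_1,\dots,x_e$.

There is a first quadrant spectral sequence
$$
E_1^{ij}=\operatorname{Hom}_R(F_i,H^j_{\mathfrak m}(N))\Longrightarrow\mathbf H^{i+j}(C).
$$
The space $(E_1^{ij})_\nu$ is finite-dimensional, and it vanishes if $\nu>\operatorname{reg}N-\operatorname{indeg}M-i-j$. Therefore
$$
\mathbf H^k(C)_\nu=0\quad\text{for }\nu>\operatorname{reg}N-\operatorname{indeg}M-k. \tag{3}
$$
In each internal degree only finitely many terms of the spectral sequence are nonzero, so we may take Euler characteristics. The series $\sum(-1)^i\beta_{ib}t^b$ is the expansion of $H_M/H_R$ at $0$. Together with (2), this gives
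$$
\sum_{k,\nu}(-1)^k\dim_K\mathbf H^k(C)_\nu\,t^\nu=\Big(\sum_{i,b}(-1)^i\beta_{ib}t^{-b}\Big)[H_N]_\infty=[\phi]_\infty. \tag{4}
$$

Let $T=\tau_{\le n}C$ be the canonical truncation. The modules $H^j_{\mathfrak m}(\operatorname{Ext}^i_R(M,N))$ with $i\le n$ form the second page of a spectral sequence converging to $\mathbf H^{i+j}(T)$. By (2),
$$
\sum_{k,\nu}(-1)^k\dim_K\mathbf H^k(T)_\nu\,t^\nu=[\phi-\rho_n]_\infty. \tag{5}
$$
The complex $C/T$ has no cohomology in degrees $\le n$, so $\mathbf H^k(C/T)=0$ for $k\le n$. Hence $\mathbf H^k(T)\to\mathbf H^k(C)$ is bijective for $k\le n$ and injective for $k=n+1$.

Now let $\nu$ exceed the bound in the theorem. By (3), $\mathbf H^k(C)_\nu=0$ for $k\ge n+1$. Injectivity gives $\mathbf H^{n+1}(T)_\nu=0$. The second spectral sequence gives $\mathbf H^k(T)_\nu=0$ for $k\ge n+2$. Thus $\mathbf H^k(T)_\nu\cong\mathbf H^k(C)_\nu$ for every $k$. By (4) and (5), the coefficient of $t^\nu$ in $[\rho_n]_\infty$ is zero. ∎

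### Proof of Theorem B

A pair $(i,j)$ contributing to Theorem A has $2\le j\le d$, and hence $i\ge n+2-d$. So it suffices to find a constant $c_1$ such that
$$
a_j(\operatorname{Ext}^i_R(M,N))\le c_1-i/2\qquad(i\ge0,\ j\ge2). \tag{6}
$$
When $\operatorname{Ext}^i_S(M,N)$ vanishes for $i\gg0$, bounds of this kind come from Gulliksen's finiteness theorem [G]; see [GP] and [CGN]. We use a truncation to obtain enough finiteness under our hypothesis.

Let $G$ be the minimal graded free resolution of $M$ over $S$, and put $Y=\operatorname{Hom}_S(G,N)$. The Shamash–Eisenbud construction [E, §7] shows that $\operatorname{Ext}_R(M,N)$ is the cohomology of a complex of the form
$$
C=K[\chi_1,\dots,\chi_c]\otimes_KY,\qquad \partial=\sum_{\alpha\in\mathbb N^c}\chi^\alpha\otimes\sigma_\alpha .
$$
Here $\chi_l$ has cohomological degree $2$ and internal degree $-\deg r_l\le-1$. Each $\sigma_\alpha$ is a homogeneous $R$-linear endomorphism of $Y$ of cohomological degree $1-2|\alpha|$, and $\sigma_0$ is the differential of $Y$. The differential $\partial$ preserves internal degrees.

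Choose $p$ such that $\dim H^i(Y)\le1$ for $i>p$, and put $Y'=\tau_{\le p}Y$. For $\alpha\ne0$, the map $\sigma_\alpha$ lowers cohomological degree and so preserves $Y'$. Thus $C'=K[\chi]\otimes Y'$ is a subcomplex of $C$. It is a finite $R[\chi]$-module, and therefore so is $H(C')$.

Take a finite bigraded free resolution of $H(C')$ over $Q[\chi]$. Its part of cohomological degree $i$ is a finite graded $Q$-free resolution of $H^i(C')$. A basis element of cohomological degree $i_0$ and internal degree $\nu_0$ contributes $Q$-generators of degree at most $\nu_0-(i-i_0)/2$. So all these generators have degree at most $c_1-i/2$, with $c_1$ independent of $i$.

Each $H^j_{\mathfrak m}(H^i(C'))$ is a subquotient of $H^e_{Q_+}$ of a term of this resolution. Since $H^e_{Q_+}(Q)$ vanishes in positive degrees,
$$
a_j(H^i(C'))\le c_1-i/2\quad\text{for all } i,j .
$$

Filter $C/C'$ by powers of $(\chi)$. The filtration is finite in each cohomological degree, and the associated graded complex has cohomology $K[\chi]\otimes H^{>p}(Y)$. Hence every $H^i(C/C')$ has dimension at most one.

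It follows that the kernel and cokernel of $H^i(C')\to\operatorname{Ext}^i_R(M,N)$ have dimension at most one. This map therefore induces a surjection on $H^j_{\mathfrak m}$ for $j\ge2$, which proves (6). ∎

**Example 2.1 (failure in dimension two).** Let $A=K[x,y]$ and $\mathfrak n=(x,y)A$. Give the ring
$$
R=A\ltimes\mathfrak n=K[x,y,u,v]/(u^2,uv,v^2,xv-yu)
$$
the standard grading, and take $M=N=A=R/(u,v)$.

As graded $R$-modules, $(u,v)\cong\mathfrak n$. The sequence $0\to\mathfrak n\to R\to A\to0$ therefore gives
$$
\operatorname{Ext}^{i+1}_R(A,A)\cong\operatorname{Ext}^i_R(\mathfrak n,A)\qquad(i\ge0).
$$
The sequence $0\to\mathfrak n\to A\to K\to0$ shows that $\operatorname{Ext}^i_R(A,A)\to\operatorname{Ext}^i_R(\mathfrak n,A)$ has kernel and cokernel of finite length. By induction,
$$
H_{\operatorname{Ext}^i_R(A,A)}=(1-t)^{-2}+p_i(t),\qquad p_i\in\mathbb Z[t,t^{-1}].
$$
In particular, every Ext module has dimension two.

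Expansion at $0$ shows that the coefficient of $t^{-2}$ in $p_i$ is nonnegative. Since $[(1-t)^{-2}]_\infty=t^{-2}+2t^{-3}+\cdots$, the coefficient of $t^{-2}$ in $[H_{\operatorname{Ext}^i_R(A,A)}]_\infty$ is at least $1$ for every $i$. So the series in (1) does not even converge coefficientwise.

## 3. The Laurent identities as a multiplicativity property

In this section $Z,U,M,N$ are as in the first two sentences of Theorem C, and $U$ is connected. Pole orders are taken at $t=1$. Put $g=e-d$.

For a bounded complex $C$ of finite graded $R$-modules, set
$$
H_C=\sum_i(-1)^iH_{H^i(C)},\qquad q_C(t)=H_C(t)\prod_{i=1}^e(1-t^{d_i})\in\mathbb Z[t,t^{-1}].
$$

### 3.1. From Ext to a tensor product

A prime $\mathfrak p$ of codimension at most $j<s$ lies in $U$, so $\operatorname{pd}M_{\mathfrak p}\le\operatorname{depth}R_{\mathfrak p}\le j$. Hence $f^j(\operatorname{Ext}^i_R(M,N))=0$ for $i>j$. For $k\le s$ and $n\ge s-1$, it follows that
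$$
(*_j)\text{ holds for all }j<k\iff\rho_n\text{ has pole order at most }d-k. \tag{7}
$$

Let $D=\mathbf R\operatorname{Hom}_Q(R,Q(-\sum d_i))[e]$ be the graded dualizing complex, and write $C^\dagger=\mathbf R\operatorname{Hom}_R(C,D)$. A finite $Q$-free resolution of $C$ shows that
$$
H_{C^\dagger}(t)=H_C(t^{-1}).
$$
We use two standard facts [H, Chapter V, §2]. First, $C^{\dagger\dagger}\simeq C$. Second, $N_{\mathfrak p}$ has finite injective dimension if and only if $(N^\dagger)_{\mathfrak p}$ is perfect. Thus $M$ and $N^\dagger$ are perfect on $U$, and
$$
\mathbf R\operatorname{Hom}_R(M,N)\simeq(M\otimes^{\mathbf L}_RN^\dagger)^\dagger .
$$

Choose a bounded truncation $M\otimes_R^{\mathbf L}N^\dagger\to B$ that is a quasi-isomorphism on $U$. Then $B^\dagger\to\mathbf R\operatorname{Hom}_R(M,N)$ is also a quasi-isomorphism on $U$. Hilbert series of modules supported on $Z$ have pole order at most $d-s$. Modulo functions of pole order at most $d-s$, we therefore have, for $n\gg0$,
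$$
-\rho_n(t^{-1})\equiv H_B(t)-\frac{H_M(t)H_{N^\dagger}(t)}{H_R(t)}. \tag{8}
$$

### 3.2. A geometric model

We use the mixed spaces of Totaro and Edidin–Graham [EG]. Adjoin variables $y_0,\dots,y_e$ of degree one, and put
$$
P=\bigcup_jD_+(y_j)\subset\operatorname{Proj}Q[y_0,\dots,y_e].
$$
Equivalently, $P=(\mathbb A^e\times(\mathbb A^{e+1}\setminus0))/\mathbb G_m$. This is a vector bundle over $\mathbb P^e$, so its Chow ring is $\mathbb Z[h]/(h^{e+1})$, where $h=c_1(\mathcal O(1))$.

A graded $Q$-module $L$ determines the sheaf on $P$ associated with $L[y_0,\dots,y_e]$. On each chart $D_+(y_j)\cong\operatorname{Spec}Q\times\mathbb A^e$, this sheaf is the flat pullback of $L$. The construction is exact, commutes with derived tensor products, and sends $Q(-1)$ to $\mathcal O(-1)$. The Chern character on $P$ of a bounded complex $C$ is therefore $q_C(\exp(-h))$.

A $\mathbb G_m$-stable subscheme $W\subset\mathbb A^e$ gives a subscheme $\widehat W\subset P$ of the same codimension. It is a Zariski locally trivial fibration over $\mathbb P^e$ with fibre $W$. Put
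$$
P^\circ=P\setminus\widehat Z,\qquad V=\widehat U,
$$
and let $\iota\colon V\to P^\circ$ be the closed immersion. The scheme $V$ is connected and quasi-projective. A graded complex that is perfect on $U$ thus has a class in the Grothendieck ring $K^0(V)$ of vector bundles.

Let $\mathbb F$ be $\mathbb Q$ or $\mathbb Q_\ell$, and put $\Lambda=\mathbb F[h]/(h^s)$. We have $\operatorname{codim}\widehat Z\ge g+s$ and $g+s\le e$. Hence $A^{g+k}(P^\circ)$ is free on $h^{g+k}$ for $0\le k<s$.

Define a linear map $\int\colon A_*(V)_{\mathbb F}\to\Lambda$ as follows. Let $z$ be a cycle of codimension $g+k$ in $P^\circ$. If $k<s$, write $\iota_*z=ah^{g+k}$ and set $\int z=ah^k$. If $k\ge s$, set $\int z=0$. By the projection formula, $\int$ commutes with multiplication by $h$.

### 3.3. Riemann–Roch

The Riemann–Roch transformation $\tau\colon G_0\to A_{*,\mathbb Q}$ has the following properties [F, Theorem 18.3 and Corollary 18.3.1].

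* It commutes with proper pushforward.
* It satisfies $\tau(xy)=\operatorname{ch}(x)\cap\tau(y)$ for $x\in K^0$ and $y\in G_0$.
* For a subvariety $W$, the class $\tau(\mathcal O_W)$ is $[W]$ plus terms of lower dimension.
* For a local complete intersection scheme, $\tau(\mathcal O)$ is the Todd class of the virtual tangent bundle, capped with the fundamental class.

Put $\theta=\operatorname{td}(T_P|_V)^{-1}\cap\tau(\mathcal O_V)$.

Let $\mathcal A$ be the graded polynomial algebra over $\mathbb F$ on a symbol $h$ of degree one and symbols $c_i(E)$ of degree $i\ge1$, for vector bundles $E$ on $V$. It acts on $A_*(V)_{\mathbb F}$. For a complex $C$ that is perfect on $U$, let $\operatorname{ch}C\in\mathcal A$ represent its Chern character on $V$. For $\alpha,\beta\in\mathcal A$, define
$$
\lambda(\alpha)=\int\alpha\cap\theta,\qquad
\Delta(\alpha,\beta)=\lambda(\alpha\beta)\lambda(1)-\lambda(\alpha)\lambda(\beta).
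$$
The map $\lambda$ is $\mathbb F[h]$-linear and sends $\mathcal A^{\ge k}$ into $h^k\Lambda$. The form $\Delta$ is $\mathbb F[h]$-bilinear and vanishes if either argument lies in $\mathbb F[h]$.

For $x\in K^0(V)$, Riemann–Roch gives $\iota_*(\operatorname{ch}(x)\cap\theta)=\operatorname{ch}(\iota_*x)\cap[P^\circ]$. Consequently
$$
\lambda(\operatorname{ch}C)=h^{-g}q_C(\exp(-h))\quad\text{in }\Lambda. \tag{9}
$$
In particular, $\lambda(1)$ is a unit, because $H_R$ has pole order exactly $d$.

**Lemma 3.1.** *For $k\le s$, the identities $(*_j)$ hold for all $j<k$ if and only if $\Delta(\operatorname{ch}M,\operatorname{ch}N^\dagger)\in h^k\Lambda$.*

*Proof.* The function $q_R$ vanishes to order $g$ at $1$, and $\prod(1-t^{d_i})$ vanishes to order $e$. By (7) and (8), the identities hold exactly when $q_Bq_R-q_Mq_{N^\dagger}$ vanishes to order at least $2g+k$.

In $K^0(V)$ we have $[B]=[M][N^\dagger]$. By (9),
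$$
h^{-2g}\big(q_Bq_R-q_Mq_{N^\dagger}\big)(\exp(-h))=\Delta(\operatorname{ch}M,\operatorname{ch}N^\dagger)\quad\text{in }\Lambda .
$$
The assertion follows. ∎

**Lemma 3.2.** *Let $J\subset\mathcal A$ be an ideal with $\lambda(J)=0$. Suppose that $\mathcal A^i\subset\mathbb Fh^i+J$ for all $i<m$. Then $\Delta$ takes values in $h^{2m}\Lambda$.*

*Proof.* Given $\alpha$ and $\beta$, choose $\alpha',\beta'\in\mathcal A^{\ge m}$ congruent to them modulo $\mathbb F[h]+J$. Then $\Delta(\alpha,\beta)=\Delta(\alpha',\beta')$. Both terms defining $\Delta(\alpha',\beta')$ lie in $h^{2m}\Lambda$. ∎

## 4. Proofs of Theorems C and D

### Proof of Theorem C

We may assume $m\le s$. By Lemmas 3.1 and 3.2, it suffices to construct an ideal $J$ as in Lemma 3.2. In both cases we use the $\mathbb G_m$-bundle
$$
V'=U\times(\mathbb A^{e+1}\setminus0)\longrightarrow V,
$$
which is the complement of the zero section of $\mathcal O(-1)$.

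**Case (a).** Take $\mathbb F=\mathbb Q$ and
$$
J=\{\alpha\in\mathcal A:\alpha\cap[V]=0\}.
$$
The immersion $\iota$ is regular. Hence $\theta=u\cap[V]$, where $u\in1+\mathcal A^{\ge1}$ represents the inverse Todd class of the normal bundle. Chern classes commute, so $\lambda(J)=0$. This step follows Roberts's proof of the vanishing theorem [R].

Index Chow groups by codimension. Localization and homotopy invariance [F, §§1.8, 1.9 and 3.3] give surjections $A_{d-i}(X)\to A^i(U)\to A^i(V')$ and exact sequences
$$
A^{i-1}(V)\xrightarrow{\ h\ }A^i(V)\longrightarrow A^i(V')\longrightarrow0 .
$$
Since $V$ is irreducible, $A^0(V)_{\mathbb Q}=\mathbb Q[V]$. By induction, $A^i(V)_{\mathbb Q}$ is spanned by $h^i\cap[V]$ for $i<m$. Thus $\mathcal A^i\subset\mathbb Qh^i+J$ for $i<m$.

**Case (b).** Extension of the ground field preserves Hilbert series and perfectness, and it commutes with Ext and with $\dagger$. So we may assume that $K$ is algebraically closed. Trivialize Tate twists, take $\mathbb F=\mathbb Q_\ell$, and put
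$$
J=\ker\Big(\mathcal A\to\bigoplus_iH^{2i}(V)\Big).
$$

The cycle class map from Chow groups to étale Borel–Moore homology commutes with proper pushforward and with the action of Chern classes ([L, §§6–7]; compare [F, §19.1]). Hence, for $\alpha\in J$, the cycle $\iota_*(\alpha\cap\theta)$ has class zero in the Borel–Moore homology of $P^\circ$. Since $P^\circ$ is smooth, this homology is identified with its cohomology.

By purity, $H^{2k}(P)\to H^{2k}(P^\circ)$ is injective for $k<g+s$. So $h^k\ne0$ in $H^{2k}(P^\circ)$ in this range. It follows that $\lambda(J)=0$.

The cohomology of $\mathbb A^{e+1}\setminus0$ lies in degrees $0$ and $2e+1$. Since $m\le e$, we get $H^{2i}(V')=H^{2i}(U)=0$ for $0<i<m$. The Gysin sequence
$$
H^{2i-2}(V)\xrightarrow{\ h\ }H^{2i}(V)\longrightarrow H^{2i}(V')
$$
and the connectedness of $V$ now give $H^{2i}(V)=\mathbb Q_\ell h^i$ for $i<m$. Thus $\mathcal A^i\subset\mathbb Q_\ell h^i+J$ for $i<m$. ∎

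### Proof of Theorem D

We verify condition (b) by a local Lefschetz argument. Moore, Piepmeyer, Spiroff and Walker used the Lefschetz theorem for smooth projective complete intersections in a related way, to study Hochster's theta invariant [MPSW1, MPSW2].

Let $Z$ be the locus where $M$ or $N^\dagger$ is not perfect. By the Auslander–Buchsbaum formula, it is the union of the non-free loci of sufficiently high graded syzygies of these two complexes. So $Z$ is defined by a homogeneous ideal, and the hypothesis gives $\dim Z\le d-s$.

Put $m=\lfloor(s-\delta)/2\rfloor$. We may assume $m\ge1$. For the following computation, extend scalars to $\bar K$. The scaling action extends to a map $\mathbb A^1\times X\to X$ that contracts $X$ to its vertex. Thus $X$ has the cohomology of a point.

We use three facts about the middle perverse $t$-structure [BBD, §§1.4, 2.2 and 4.1].

1. For an affine open immersion $v$, the functor $v_!$ is $t$-exact.
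2. For a closed immersion $i$, the functor $i^!$ preserves ${}^pD^{\ge0}$.
3. An object of ${}^pD^{\ge0}(Z)$ has no ordinary cohomology sheaves in degrees below $-\dim Z$.

Let $i$ be the inclusion of the zero locus of one function, and let $v$ be the complementary open immersion. By fact 1 and the triangle $v_!v^*\to\mathrm{id}\to i_*i^*$, the functor $i^*[-1]$ preserves ${}^pD^{\ge0}$. Start with the perverse sheaf $\mathbb Q_\ell[e]$ on $\mathbb A^e$ and impose the $e-d+\delta$ equations one at a time. We obtain
$$
\mathbb Q_\ell[d-\delta]\in{}^pD^{\ge0}(X).
$$

By facts 2 and 3, $H^k_Z(X)=0$ for $k<d-\delta-\dim Z$, and in particular for $k<s-\delta$. Hence $H^k(X)\to H^k(U)$ is bijective for $k\le s-\delta-2$. Since $2m-2\le s-\delta-2$, condition (b) holds. Theorem C gives $(*_j)$ for $j<2m$.

It remains to prove optimality. Given $s$, put $k=\lfloor s/2\rfloor+1$ and
$$
R=K[x_1,\dots,x_k,y_1,\dots,y_k]\Big/\Big(\sum_ix_iy_i\Big),\qquad M=R/(x_1,\dots,x_k),\quad N=R/(y_1,\dots,y_k).
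$$
This ring has an isolated singularity and dimension $d=2k-1\ge s$, so it is regular in codimension $s-1$. Every $\operatorname{Ext}^i_R(M,N)$ has finite length. However, $\phi$ has a pole of order $k+k-d=1$. Thus $(*_{d-1})$ fails, and $d-1=2\lfloor s/2\rfloor$. ∎

## 5. Proof of Theorem E

Let $U$ be the regular locus of $X$. Its complement is defined by a homogeneous ideal and has dimension at most $d-s$. Every bounded complex of finite modules is perfect on $U$.

Take $\mathbb F=\mathbb Q$, and keep $J$ and $u$ from case (a) above. Put
$$
\lambda_0(\alpha)=\int\alpha\cap[V],\qquad
\Delta_0(\alpha,\beta)=\lambda_0(\alpha\beta)\lambda_0(1)-\lambda_0(\alpha)\lambda_0(\beta).
$$
Then $\lambda_0$ preserves degrees, and $\lambda(\alpha)=\lambda_0(\alpha u)$. The number $\lambda_0(1)$ is the constant term of $\lambda(1)$, so it is nonzero.

**Step 1: a reformulation of (ii).** Let $\mathfrak p$ be a homogeneous prime of codimension $a<s$, and let $W=\operatorname{Spec}R/\mathfrak p$. By Riemann–Roch, $u\operatorname{ch}(R/\mathfrak p)\cap[V]$ equals $[\widehat W\cap V]$ plus terms of lower dimension. It follows that $\operatorname{ch}_i(R/\mathfrak p)\in J$ for $i<a$. It also follows that $\gamma_{\mathfrak p}=\operatorname{ch}_a(R/\mathfrak p)$ satisfies
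$$
\gamma_{\mathfrak p}\cap[V]=[\widehat W\cap V].
$$

Let $\mathfrak q$ be a homogeneous prime of codimension $b$, with $a+b<s$. The series $\lambda(\operatorname{ch}(R/\mathfrak p))$, $\lambda(\operatorname{ch}(R/\mathfrak q))$ and $\lambda(\operatorname{ch}(R/\mathfrak p)\operatorname{ch}(R/\mathfrak q))$ have no terms below degrees $a$, $b$ and $a+b$, respectively. Their terms in these degrees are $\lambda_0(\gamma_{\mathfrak p})$, $\lambda_0(\gamma_{\mathfrak q})$ and $\lambda_0(\gamma_{\mathfrak p}\gamma_{\mathfrak q})$. So the term of degree $a+b$ in $\Delta(\operatorname{ch}(R/\mathfrak p),\operatorname{ch}(R/\mathfrak q))$ is $\Delta_0(\gamma_{\mathfrak p},\gamma_{\mathfrak q})$.

By (9), this term equals $(d_1\cdots d_e)^2h^{a+b}$ times the difference between the two sides of Bézout's formula. For $a+b\ge s$, the element $\Delta_0(\gamma_{\mathfrak p},\gamma_{\mathfrak q})$ is automatically zero in $\Lambda$. Hence (ii) is equivalent to
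$$
\Delta_0(\gamma_{\mathfrak p},\gamma_{\mathfrak q})=0\quad\text{for all homogeneous primes }\mathfrak p,\mathfrak q\text{ of codimension}<s. \tag{10}
$$

**Step 2: (i) implies (ii).** By Lemma 3.1, $\Delta(\operatorname{ch}M,\operatorname{ch}N^\dagger)=0$ for all $M,N$. Duality is an involution of the Grothendieck group of finite graded modules. Hence $\Delta(\operatorname{ch}M,\operatorname{ch}N)=0$ for all $M,N$, and (10) follows.

**Step 3: generators of $A_*(V)$.** First, $A_*(X)$ is generated by homogeneous subvarieties. To see this, let $W\subset X$ be a subvariety, and take the closure in $X\times\mathbb P^1$ of the family of translates $z\cdot W$, for $z\in\mathbb G_m$. Its fibre over $0$ is $\mathbb G_m$-stable and is rationally equivalent to $W$.

Now filter $\mathbb P^e$ by the coordinate subspaces $\mathbb P^k$. Over the cell $\mathbb P^k\setminus\mathbb P^{k-1}$, the scheme $\widehat X$ is $X\times\mathbb A^k$. The Chow groups of this stratum are generated by the classes $[W\times\mathbb A^k]$ with $W$ homogeneous. The closure of $W\times\mathbb A^k$ has class $h^{e-k}\cap[\widehat W]$.

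By localization, these classes generate $A_*(\widehat X)$, and their restrictions generate $A_*(V)$. Therefore
$$
\mathcal A=\sum_{\mathfrak p}\mathbb Q[h]\gamma_{\mathfrak p}+J+\mathcal A^{\ge s}. \tag{11}
$$

**Step 4: (ii) implies (i).** The form $\Delta_0$ is $\mathbb Q[h]$-bilinear, and it vanishes if either argument lies in $J+\mathcal A^{\ge s}$. By (10) and (11), it is zero. Thus $\mu=\lambda_0/\lambda_0(1)$ is a ring homomorphism, and
$$
\lambda(\alpha)=\lambda_0(1)\mu(u)\mu(\alpha)=\lambda(1)\mu(\alpha).
$$
Hence $\Delta=0$, and Lemma 3.1 gives (i). ∎

## 6. Even and odd Hilbert polynomials of Ext

Let $R=Q/(r_1,\dots,r_c)$ be a graded complete intersection. Suppose that $M$ and $N$ have finite projective dimension at all primes other than $\mathfrak m$.

For $i\gg0$, the lengths of $\operatorname{Ext}_R^{2i}(M,N)$ and $\operatorname{Ext}_R^{2i+1}(M,N)$ are polynomials in $i$. If these polynomials are not both zero, the complexity $\kappa$ of $(M,N)$ is one more than their larger degree. The question studied in [JST] is when the two polynomials have the same leading term.

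For isolated singularities and $\kappa=c$, this was proved under various hypotheses in [MPSW1, MPSW2, W1, W2]. As [JST] points out, those results say nothing when $\kappa<c$. The results of [JST] require $\kappa$ to be large relative to the dimensions of the modules or of the ring. For relations of equal degree, the next corollary removes both restrictions.

**Corollary F.** *In this situation, suppose that the $r_l$ all have the same degree, or that $\kappa=c$. If $\kappa\ge2$, or if $\kappa=1$ and $d$ is even, then the two polynomials have the same degree and leading coefficient.*

*Proof.* We may assume that $K$ is infinite. Fix $n\ge d$, and put $T=\bigoplus_{i>n}\operatorname{Ext}^i_R(M,N)$. By Gulliksen's theorem [G], $T$ is finite over $R[\chi_1,\dots,\chi_c]$. Its generators are killed by a power of $\mathfrak m$. So $T$ is finite over $K[\chi]$, and its Krull dimension is $\kappa$.

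In either case $T$ is finite over a polynomial ring generated by $\kappa$ bihomogeneous linear forms in the $\chi_l$. If $\kappa=c$, use the $\chi_l$ themselves. If the degrees are equal, use Noether normalization. Let $-w_1,\dots,-w_\kappa$ be the internal degrees of these forms. For $\epsilon=0,1$ there are Laurent polynomials $p_\epsilon$ such that
$$
\sum_{2i+\epsilon>n}H_{\operatorname{Ext}^{2i+\epsilon}_R(M,N)}(t)\,z^i=\frac{p_\epsilon(t,z)}{\prod_{l=1}^\kappa(1-zt^{-w_l})}.
$$

Setting $t=1$ shows that the coefficients of $i^{\kappa-1}$ in the two length polynomials are $p_\epsilon(1,1)/(\kappa-1)!$. At least one of them is nonzero.

Setting $z=1$ is legitimate in $\mathbb Z((t^{-1}))$, and Theorem B then gives
$$
\rho_n=\frac{p_0(t,1)-p_1(t,1)}{\prod_{l=1}^\kappa(1-t^{-w_l})}.
$$
Since $R$ is Gorenstein, $N$ has finite injective dimension away from $\mathfrak m$. By Theorem D with $s=d$ and $\delta=0$, together with (7), the pole order of $\rho_n$ is at most $d-2\lfloor d/2\rfloor$. For $d=0$ this bound is immediate. By hypothesis it is less than $\kappa$. Therefore $p_0(1,1)=p_1(1,1)$. ∎
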